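\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
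\numberwithin{equation}{section}

\title[Singular values of degree-2 evolutions]{The singular values of an elliptic degree-2 evolution from one Gaussian integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Viola's formulas for the $L^2$ operator norm and the singular-value decomposition of the Schr\"odinger evolution generated by a complex polynomial of degree 2 with strictly positive Hamilton flow. The singular vectors come from diagonalizing two Hermitian forms at once, and the singular values come from the scalar product of two Gaussians. No Mehler formula or composition law is needed, and compactness of the evolution is part of the conclusion.
\end{abstract}

\maketitle

\section{Introduction}

Let $P$ be the Weyl quantization of a complex polynomial of degree 2 whose quadratic part has a strictly positive Hamilton flow. Viola \cite[Thms.~1.3, 1.4, 3.1]{V} expressed the norm of $\ee^{-\ii P}$ on $L^2(\R^n)$, together with a singular-value decomposition, in terms of that flow. Our goal is a direct proof of these three results under the same hypotheses (Theorems \ref{thm_quad}, \ref{thm_shift}, and \ref{thm_SVD}).

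The model case is the shifted harmonic oscillator $L_b = \frac12(D_x^2 + (x-\ii b)^2)$, where $b \in \R$ and $D_x = -\ii\partial_x$. For $t_1 \in \R$ and $t_2 < 0$, the singular values of $\ee^{-\ii(t_1+\ii t_2)L_b}$ are
\begin{equation}\label{eq_example}
	\ee^{(k+\frac12)t_2}\exp\left(\frac{\cos t_1 - \cosh t_2}{\sinh t_2}\,b^2\right), \quad k \in \N = \{0,1,2,\dots\}.
\end{equation}
The first factor records how much the flow stretches one complex direction. The second is determined by the only real point which the flow, centered at $(\ii b, 0)$, sends to a real point. The proof below finds the same two ingredients in general.

\subsection{Definitions}

On $\C^{2n}$ we use the symplectic form $\sigma((x,\xi),(y,\eta)) = \xi\cdot y - \eta\cdot x$ and the Hermitian form
\[
	h(\bz,\bw) = \ii\sigma(\overline{\bw},\bz), \qquad h(\bz) := h(\bz,\bz) = \tfrac12\left(|x-\ii\xi|^2 - |x+\ii\xi|^2\right),
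\]
where $\bz = (x,\xi)$. The form $h$ has signature $(n,n)$, and $h(\overline{\bz}) = -h(\bz)$. A linear map $\K$ is canonical if it preserves $\sigma$. In that case so is $\overline{\K}$, and
\begin{equation}\label{eq_h_inv}
	h(\K\bz,\overline{\K}\bw) = h(\bz,\bw).
\end{equation}

\begin{definition}
A linear canonical map $\K$ is \emph{strictly positive} if $h(\K\bz) > h(\bz)$ for every $\bz \neq 0$.
\end{definition}

Throughout, $q$ is a complex quadratic form on $\R^{2n}$, $H_q$ is the linear map $\bz \mapsto (q'_\xi(\bz), -q'_x(\bz))$, and
\[
	\K = \exp H_q \quad \text{is assumed to be strictly positive.}
\]
We fix $\bv \in \C^{2n}$ and write $Q$ and $P$ for the Weyl quantizations of $q(\bz)$ and $q(\bz - \bv)$. The evolutions $\ee^{-\ii Q}$ and $\ee^{-\ii P}$ are the closed operators of \cite{AV} and \cite[Sec.~4.1]{V}, whose definition is recalled in Section \ref{ssec_Fock}. No sign condition is imposed on $\Im q$, and we do not assume that these operators are bounded. Scalar products are linear in the first argument.

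\subsection{Results}

We begin with the quadratic case.

\begin{theorem}\label{thm_quad}
Counted with multiplicity, the eigenvalues of $\overline{\K}^{-1}\K$ are $\mu_1^{\pm1},\dots,\mu_n^{\pm1}$ with $\mu_j \in (0,1)$. The operator $\ee^{-\ii Q}$ is compact on $L^2(\R^n)$, and
\[
	\|\ee^{-\ii Q}\| = \prod_{j=1}^n \mu_j^{1/4}.
\]
\end{theorem}

Here is the idea. To a suitable $2n\times n$ matrix $Z$ one attaches a Gaussian $\gamma_Z$, and $\ee^{-\ii Q}$ sends one particular $\gamma_Z$ to $\gamma_{\K Z}$. Now $\langle \gamma_Z,\gamma_W\rangle^{-2}$ is the determinant of the $h$-products of the columns of $Z$ and $W$. By \eqref{eq_h_inv}, we can therefore move $\K$ from one side of the scalar product to the other. We take for $W$ a matrix of eigenvectors of $\overline{\K}^{-1}\K$. The columns of $\overline{\K}W$ are then shorter than those of $W$ by the factors $\mu_j^{1/2}$, and the square root of the determinant produces $\prod \mu_j^{1/4}$.

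A complex shift of the symbol multiplies the norm by an explicit factor.

\begin{theorem}\label{thm_shift}
Let $\K' = \overline{\K}^{-1}$. The matrices $\Im\K$ and $\Im\K'$ are invertible, $\ee^{-\ii P}$ is compact, and
\[
	\|\ee^{-\ii P}\| = \ee^{-\frac12\sigma(\Im\bv, A\Im\bv)}\|\ee^{-\ii Q}\|,
\]
where
\[
	A = (\Im\K)^{-1}(1-\Re\K) + (\Im\K')^{-1}(1-\Re\K').
\]
\end{theorem}

Both proofs exhibit all the singular values and singular vectors. In Theorem \ref{thm_SVD} we restate this as a factorization into a harmonic oscillator semigroup, metaplectic operators, and unitary shifts.

\subsection{Context and plan of the paper}

We compare with, and quote the numbering of, the arXiv version of \cite{V}. There the norm is extracted from the product $(\ee^{-\ii Q})^*\ee^{-\ii Q}$. Recognizing this product as a harmonic oscillator semigroup takes a Mehler formula, the product law for Gaussian Weyl symbols, the construction of a logarithm for each strictly positive map, and a criterion for choosing that logarithm purely imaginary. The singular-value decomposition uses in addition H\"ormander's product law for maps which are not strictly positive \cite{H95}. The later norm formula of Derezi\'nski and Karczmarczyk \cite{DK} and the polar decomposition of Giacchi, Rodino, and Tramontana \cite{GRT} concern the unshifted case, and they too work within the oscillator semigroup \cite{Howe} and use its product. Earlier work on norms of Gaussian operators includes \cite{H83, O, N}.

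The present proof never multiplies two evolutions and never computes a kernel or a symbol. Its ingredients are individually classical. The normalized Gaussians and the bases of Section \ref{sec_shifts} are Hagedorn's wave packets \cite{Hag}, and formula \eqref{eq_overlap} is the half-form pairing of geometric quantization \cite{W}. The closest precedent for our setting is the work of Lasser, Schubert, and Troppmann \cite{LST}, who propagate these wave packets under non-Hermitian quadratic Hamiltonians using Lagrangian frames. Lemma \ref{lem_diag} is a form of the matrix polar decomposition associated with Potapov and Olshanskii; see \cite{Howe, N}. The intertwining of complex shifts appears in \cite{GRT, G}. For trading a complex center for a real one, see Graefe and Schubert \cite{GS} and Viola's wave packet calculus \cite{V18}; we claim no novelty for that step. Our contribution is to combine Lemmas \ref{lem_pairing} and \ref{lem_diag} so that the singular-value decomposition, with its constant, can be read off without any operator calculus.

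Section \ref{sec_shifts} contains two lemmas on Gaussians, and Section \ref{sec_proofs} contains the proofs of the theorems. In Section \ref{sec_structure} we recall the definition of the evolution and evaluate it on Gaussians. In Section \ref{sec_app} we derive \eqref{eq_example}. Apart from textbook facts, we quote only the normal form from \cite{AV} on which the definition of the evolution rests. No result of \cite{V} is used.

\section{Shift operators and Gaussians}\label{sec_shifts}

For $\bw = (w_x,w_\xi) \in \C^{2n}$, the shift
\[
	\Sh_\bw u(x) = \ee^{\ii w_\xi\cdot x - \frac{\ii}{2}w_x\cdot w_\xi}u(x-w_x)
\]
acts on entire functions. For real $\bw$ it also defines a unitary operator on $L^2(\R^n)$. Substitution gives
\begin{equation}\label{eq_comp}
	\Sh_\bz\Sh_\bw = \ee^{\frac{\ii}{2}\sigma(\bz,\bw)}\Sh_{\bz+\bw} = \ee^{\ii\sigma(\bz,\bw)}\Sh_\bw\Sh_\bz.
\end{equation}
By a Gaussian we mean a multiple of $\ee^{\frac{\ii}{2}Gx\cdot x + b\cdot x}$, with $b \in \C^n$, $G$ symmetric, and $\Im G > 0$. If $u$ is a Gaussian, then so is $\Sh_\bw u$, and $\bw \mapsto \Sh_\bw u$ is entire with values in $L^2$. Hence, for linear combinations $u,u'$ of Gaussians, the identity
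\begin{equation}\label{eq_adj}
	\langle \Sh_\bw u, u'\rangle = \langle u, \Sh_{-\overline{\bw}}u'\rangle
\end{equation}
extends from real to complex $\bw$. The shifts of a nonzero Gaussian $u$ span a dense subspace of $L^2$, because if $f$ is orthogonal to every $\Sh_{(0,\xi)}u$, then the Fourier transform of $f\overline{u}$ vanishes.

For $2n\times n$ matrices $Z$ and $W$ with columns $\bz_j$ and $\bw_k$, let $h(Z,W)$ be the matrix whose $(k,j)$ entry is $h(\bz_j,\bw_k)$.

\begin{definition}
A $2n\times n$ matrix $Z$ is a \emph{frame} if $\sigma$ vanishes on $\ran Z$ and $h(Z,Z)$ is positive definite. It is \emph{normalized} if $h(Z,Z) = 1$.
\end{definition}

The upper block $X$ of a frame $Z$ is invertible, because $h(0,\xi) = 0$. So $Z = \binom{X}{GX}$, and $G$ is symmetric because $\sigma$ vanishes on $\ran Z$. If $W = \binom{X'}{G'X'}$ is another frame, then
\begin{equation}\label{eq_gram}
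	h(Z,W) = X'^*\,\ii(\overline{G'} - G)\,X.
\end{equation}
Taking $W = Z$ shows that $\Im G > 0$. We define the Gaussian
\[
	\gamma_Z(x) = (2\pi)^{-n/4}(\det X)^{-1/2}\ee^{\frac{\ii}{2}Gx\cdot x},
\]
with either choice of the square root. Directly from the definitions, for $C \in GL(n,\C)$ and $\bw \in \ran Z$,
\begin{equation}\label{eq_rules}
	\gamma_{ZC} = \pm(\det C)^{-1/2}\gamma_Z, \qquad \Sh_\bw\gamma_Z = \gamma_Z.
\end{equation}
The Gaussian integral of the title is $\int \ee^{-\frac12 Nx\cdot x}\,\dd x = \pm(2\pi)^{n/2}(\det N)^{-1/2}$, valid for $N$ symmetric with $\Re N > 0$. With $N = \ii(\overline{G'}-G)$ and \eqref{eq_gram}, it gives
\begin{equation}\label{eq_overlap}
	\langle\gamma_Z,\gamma_W\rangle^2 = \frac{1}{\det h(Z,W)}.
\end{equation}
Finally, $h$ is positive definite on $\ran Z$ and negative definite on $\ran\overline{W}$, so
\begin{equation}\label{eq_split}
	\C^{2n} = \ran Z\oplus\ran\overline{W}.
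\end{equation}

\begin{lemma}\label{lem_pairing}
Suppose that $Z$, $W$, $\K Z$, and $\overline{\K}W$ are frames. Then, with a sign independent of $\bw \in \C^{2n}$,
\[
	\langle \Sh_{\K\bw}\gamma_{\K Z},\gamma_{\overline{\K}W}\rangle = \pm\langle\Sh_\bw\gamma_Z,\gamma_W\rangle.
\]
\end{lemma}

\begin{proof}
Write $\bw = \bw_1+\bw_2$ as in \eqref{eq_split}. Then $\Sh_\bw = \ee^{\frac{\ii}{2}\sigma(\bw_1,\bw_2)}\Sh_{\bw_2}\Sh_{\bw_1}$, where $\Sh_{\bw_1}$ fixes $\gamma_Z$ and $\Sh_{-\overline{\bw_2}}$ fixes $\gamma_W$. By \eqref{eq_adj},
\[
	\langle\Sh_\bw\gamma_Z,\gamma_W\rangle = \ee^{\frac{\ii}{2}\sigma(\bw_1,\bw_2)}\langle\gamma_Z,\gamma_W\rangle.
\]
Replacing $(\bw,Z,W)$ by $(\K\bw,\K Z,\overline{\K}W)$ replaces $\bw_j$ by $\K\bw_j$, so the exponential does not change. By \eqref{eq_h_inv} and \eqref{eq_overlap}, the last factor changes at most by a sign.
\end{proof}

\begin{lemma}\label{lem_basis}
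If $E$ is a normalized frame, the functions $\phi^E_\alpha$ defined by the Taylor expansion
\[
	\Sh_{\overline{E}\zeta}\gamma_E = \sum_{\alpha\in\N^n}\frac{\zeta^\alpha}{\sqrt{\alpha!}}\,\phi^E_\alpha, \qquad \zeta\in\C^n,
\]
form an orthonormal basis of $L^2(\R^n)$.
\end{lemma}

\begin{proof}
By \eqref{eq_overlap}, $\|\gamma_E\| = 1$. Using \eqref{eq_adj}, \eqref{eq_comp}, and \eqref{eq_rules},
\[
	\langle\Sh_{\overline{E}\zeta}\gamma_E,\Sh_{\overline{E}\eta}\gamma_E\rangle
	= \langle\Sh_{-E\overline{\eta}}\Sh_{\overline{E}\zeta}\gamma_E,\gamma_E\rangle
	= \ee^{\ii\sigma(\overline{E}\zeta,E\overline{\eta})} = \ee^{\zeta\cdot\overline{\eta}}.
\]
Comparing Taylor coefficients gives orthonormality. By \eqref{eq_split} with $Z = W = E$, every shift of $\gamma_E$ is a multiple of some $\Sh_{\overline{E}\zeta}\gamma_E$, which gives completeness.
\end{proof}

\section{Proofs of the norm results}\label{sec_proofs}

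All that we need to know about the evolutions is the familiar rule that Gaussians follow the classical flow, and we need it only for the shifts of one Gaussian. We check it against the definition in Section \ref{sec_structure}.

\begin{proposition}\label{prop_rule}
The operators $\ee^{-\ii Q}$ and $\ee^{-\ii P}$ are closed. There is a frame $Z$ with $\ran\K Z = \ran Z$ such that both domains contain
\[
	\mathcal{G} = \operatorname{span}\{\Sh_\bw\gamma_Z : \bw\in\C^{2n}\}
\]
and, for a suitable sign of $\gamma_{\K Z}$,
\[
	\ee^{-\ii Q}\Sh_\bw\gamma_Z = \Sh_{\K\bw}\gamma_{\K Z} \quad\text{for all } \bw, \qquad \ee^{-\ii P} = \Sh_\bv\ee^{-\ii Q}\Sh_{-\bv} \quad\text{on }\mathcal{G}.
\]
\end{proposition}

The space $\mathcal{G}$ is dense and is preserved by $\ee^{-\ii Q}$ and by all shifts. Since $\K$ is canonical, the proposition and \eqref{eq_comp} imply that
\begin{equation}\label{eq_Egorov}
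	\ee^{-\ii Q}\Sh_\bw = \Sh_{\K\bw}\ee^{-\ii Q} \quad\text{on }\mathcal{G}.
\end{equation}

\subsection{The quadratic case}

We first choose the frames adapted to $\K$.

\begin{lemma}\label{lem_diag}
There are normalized frames $E,F$ and numbers $\mu_j\in(0,1)$ such that, with $\Delta = \diag(\mu_1^{1/2},\dots,\mu_n^{1/2})$,
\[
	\K E\Delta = F, \qquad \overline{\K}E = F\Delta.
\]
The eigenvalues of $\overline{\K}^{-1}\K$ are $\mu_1^{\pm1},\dots,\mu_n^{\pm1}$.
\end{lemma}

\begin{proof}
Let $\B = \overline{\K}^{-1}\K$. Applying \eqref{eq_h_inv} to $\overline{\K}$ gives $h(\K\bz,\K\bw) = h(\B\bz,\bw)$. Strict positivity therefore says that the Hermitian form $h((\B-1)\bz,\bw)$ is positive definite, so some basis is orthogonal both for this form and for $h$. As $h$ is nondegenerate, this basis consists of eigenvectors of $\B$. As $h$ has signature $(n,n)$, we may scale $n$ of them so that $h(\be_j) = 1$. Their eigenvalues are $\mu_j^{-1} := h(\K\be_j) > 1$.

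Since $\B$ is canonical, $\sigma(\be_j,\be_k) = (\mu_j\mu_k)^{-1}\sigma(\be_j,\be_k)$, which forces $\sigma(\be_j,\be_k) = 0$. Thus $E = (\be_1,\dots,\be_n)$ is a normalized frame. So is $F = \K E\Delta$, because $h(\K\be_j,\K\be_k) = \mu_j^{-1}\delta_{jk}$. Moreover $\overline{\K}E = \K\B^{-1}E = \K E\Delta^2 = F\Delta$. Finally, $\overline{\B} = \B^{-1}$ gives $\B\overline{\be_j} = \mu_j\overline{\be_j}$, which accounts for the other $n$ eigenvalues.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_quad}]
Let $c = (\det\Delta)^{1/2} = \prod\mu_j^{1/4}$. By \eqref{eq_rules}, $\gamma_F = \pm c\,\gamma_{F\Delta} = \pm c\,\gamma_{\overline{\K}E}$. Proposition \ref{prop_rule} and Lemma \ref{lem_pairing} with $W = E$ then show that, for the right sign of $\gamma_F$,
\[
	\langle\ee^{-\ii Q}u,\gamma_F\rangle = c\,\langle u,\gamma_E\rangle, \qquad u\in\mathcal{G}.
\]
Replace $u$ by $\Sh_{-E\Delta\overline{\zeta}}u$, where $\zeta \in \C^n$. Since $\K E\Delta = F$, the relations \eqref{eq_Egorov} and \eqref{eq_adj} give
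\[
	\langle\ee^{-\ii Q}u,\Sh_{\overline{F}\zeta}\gamma_F\rangle = c\,\langle u,\Sh_{\overline{E}\Delta\zeta}\gamma_E\rangle.
\]
Comparing the coefficients of $\overline{\zeta}^\alpha$ and using Lemma \ref{lem_basis}, we obtain
\begin{equation}\label{eq_SVD}
	\ee^{-\ii Q}u = \sum_{\alpha\in\N^n}s_\alpha\langle u,\phi^E_\alpha\rangle\phi^F_\alpha, \qquad s_\alpha = \prod_{j=1}^n\mu_j^{\frac{\alpha_j}{2}+\frac14},
\end{equation}
for $u \in \mathcal{G}$. The right-hand side defines a compact operator of norm $s_0 = c$. Because $\ee^{-\ii Q}$ is closed and $\mathcal{G}$ is dense, \eqref{eq_SVD} holds on all of $L^2(\R^n)$.
\end{proof}

\subsection{The shifted case}

We look for a real point which the affine flow $\bz\mapsto\bv+\K(\bz-\bv)$ keeps real.

\begin{proof}[Proof of Theorem \ref{thm_shift}]
Since $h$ vanishes on $\R^{2n}$, strict positivity prevents $\K$ from sending a nonzero real vector to a real vector. The same then holds for $\K^{-1}$ and for its conjugate $\K'$, so $\Im\K$ and $\Im\K'$ are invertible. Taking imaginary parts, we see that the equation
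\begin{equation}\label{eq_centers}
	\ba_2-\bv = \K(\ba_1-\bv)
\end{equation}
has exactly one real solution $(\ba_1,\ba_2)$, and that
\begin{equation}\label{eq_a1}
	\ba_1 = \Re\bv-(\Im\K)^{-1}(1-\Re\K)\Im\bv.
\end{equation}
Conjugating \eqref{eq_centers} gives $\ba_1-\overline{\bv} = \K'(\ba_2-\overline{\bv})$, so in the same way
\begin{equation}\label{eq_a2}
	\ba_2 = \Re\bv+(\Im\K')^{-1}(1-\Re\K')\Im\bv.
\end{equation}
In particular $\ba_2-\ba_1 = A\Im\bv$. On $\mathcal{G}$, Proposition \ref{prop_rule} with \eqref{eq_comp}, \eqref{eq_Egorov}, and \eqref{eq_centers} gives
\begin{equation}\label{eq_shifted}
	\begin{aligned}
	\ee^{-\ii P}\Sh_{\ba_1} &= \ee^{-\frac{\ii}{2}\sigma(\bv,\ba_1)}\Sh_\bv\ee^{-\ii Q}\Sh_{\ba_1-\bv}
	\\ &= \ee^{-\frac{\ii}{2}\sigma(\bv,\ba_1)}\Sh_\bv\Sh_{\ba_2-\bv}\ee^{-\ii Q}
	= \ee^{\frac{\ii}{2}\sigma(\bv,\ba_2-\ba_1)}\Sh_{\ba_2}\ee^{-\ii Q}.
	\end{aligned}
\end{equation}
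The shifts $\Sh_{\ba_1}$ and $\Sh_{\ba_2}$ are unitary and $\ee^{-\ii P}$ is closed, so the first and last members agree on all of $L^2(\R^n)$. The last scalar factor has modulus $\ee^{-\frac12\sigma(\Im\bv,A\Im\bv)}$, which proves the theorem.
\end{proof}

\subsection{The decomposition in metaplectic form}

It remains to restate \eqref{eq_SVD} in the language of \cite{V}. The metaplectic group \cite[Ch.~4]{F} is generated by the unitary operators sending $u$ to
\[
	\ee^{\frac{\ii}{2}Cx\cdot x}u(x), \qquad \pm(\det L)^{-1/2}u(L^{-1}x), \qquad (2\pi\ii)^{-n/2}\int\ee^{-\ii x\cdot y}u(y)\,\dd y,
\]
for $C$ real symmetric and $L \in GL(n,\R)$. The corresponding maps $\U$ send $(x,\xi)$ to $(x,\xi+Cx)$, $(Lx,(L^\top)^{-1}\xi)$, and $(\xi,-x)$, and they generate the real symplectic group. For real $\bw$ and any frame $W$, each generator $\mathcal{U}$ satisfies
\begin{equation}\label{eq_meta}
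	\mathcal{U}\Sh_\bw = \Sh_{\U\bw}\mathcal{U}, \qquad \mathcal{U}\gamma_W = \pm\gamma_{\U W},
\end{equation}
by inspection in the first two cases and by the Fourier transform of a Gaussian in the third. Hence \eqref{eq_meta} holds for every real linear canonical $\U$ with some metaplectic $\mathcal{U}$.

\begin{theorem}\label{thm_SVD}
Let $\mu_j$ be as in Theorem \ref{thm_quad}, and let $\ba_1,\ba_2\in\R^{2n}$ be given by \eqref{eq_a1} and \eqref{eq_a2}. There are metaplectic operators $\mathcal{U}$ and $\mathcal{V}$ such that
\[
	\begin{aligned}
	\ee^{-\ii Q} &= \mathcal{V}\exp\Big(\frac14\sum_{j=1}^n(\log\mu_j)(D_{x_j}^2+x_j^2)\Big)\mathcal{U}^*,
	\\ \ee^{-\ii P} &= \ee^{\frac{\ii}{2}\sigma(\bv,\ba_2-\ba_1)}\Sh_{\ba_2}\ee^{-\ii Q}\Sh_{\ba_1}^*.
	\end{aligned}
\]
\end{theorem}

The middle factor in the first line is the operator $\ee^{-\frac{\ii}{2}Q_2}$ of \cite[Sec.~3.1]{V}. (In the statement of \cite[Thm.~3.1]{V}, $Q_2$ is printed with the opposite sign.)

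\begin{proof}
The second line is \eqref{eq_shifted}. For the first, consider the normalized frame $E_0 = 2^{-1/2}\binom{1}{\ii}$, written in $n\times n$ blocks. Then
\[
	\Sh_{\overline{E_0}\zeta}\gamma_{E_0}(x) = \pi^{-n/4}\ee^{-\frac12x\cdot x+\sqrt2\,\zeta\cdot x-\frac12\zeta\cdot\zeta}
\]
is the generating function of the Hermite functions. So $(D_{x_j}^2+x_j^2)\phi^{E_0}_\alpha = (2\alpha_j+1)\phi^{E_0}_\alpha$, and the middle factor multiplies $\phi^{E_0}_\alpha$ by $s_\alpha$.

The linear map $\U$ taking $(E_0,\overline{E_0})$ to $(E,\overline{E})$ is real, and it is canonical because both frames are normalized. By \eqref{eq_meta}, after changing the sign of $\mathcal{U}$ if necessary, $\mathcal{U}\Sh_\bw\gamma_{E_0} = \Sh_{\U\bw}\gamma_E$ for real $\bw$, and so for all $\bw$ by analyticity. Taking $\bw = \overline{E_0}\zeta$ gives $\mathcal{U}\phi^{E_0}_\alpha = \phi^E_\alpha$. Construct $\mathcal{V}$ from $F$ in the same way, and apply \eqref{eq_SVD}.
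\end{proof}

\section{The evolution operators and their action on Gaussians}\label{sec_structure}

This section is independent of Section \ref{sec_proofs}. Its only purpose is to connect Proposition \ref{prop_rule} with the definition used in \cite{AV, V}.

\subsection{The definition through Fock spaces}\label{ssec_Fock}

Let $\varphi(x,y)$ be a holomorphic quadratic form on $\C^n\times\C^n$ with $\det\varphi''_{xy}\neq0$ and $\Im\varphi''_{yy}>0$, and let $\Phi(x) = \max_{y\in\R^n}(-\Im\varphi(x,y))$. For a suitable constant $c_\varphi$, the FBI--Bargmann transform
\[
	\mathfrak{T}u(x) = c_\varphi\int_{\R^n}\ee^{\ii\varphi(x,y)}u(y)\,\dd y
\]
is unitary from $L^2(\R^n)$ onto the space $H_\Phi$ of entire functions which are square integrable against $\ee^{-2\Phi}$ \cite[Ch.~13]{Z}. Its canonical map is $\T:(y,-\varphi'_y)\mapsto(x,\varphi'_x)$.

The definition rests on the following normal form \cite[Prop.~3.3]{AV}, which goes back to Sj\"ostrand \cite{S}. \emph{Suppose that $H_q$ has two invariant Lagrangian planes, on which $h$ is respectively positive and negative definite. Then $\varphi$ can be chosen so that $\Phi$ is positive definite and $q\circ\T^{-1}(x,\xi) = \ii Mx\cdot\xi$ for some matrix $M$.} In these coordinates $Q$ becomes $Mx\cdot\partial_x+\frac12\tr M$, and the flow becomes
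\[
	\tilde{\K} = \T\K\T^{-1} = \diag(\ee^{\ii M},\ee^{-\ii M^\top}).
\]
For entire $f$, put $Rf(x) = \ee^{-\frac{\ii}{2}\tr M}f(\ee^{-\ii M}x)$. One defines
\[
	\ee^{-\ii Q} = \mathfrak{T}^*R\,\mathfrak{T}, \qquad \ee^{-\ii P} = \mathfrak{T}^*\Sh_{\T\bv}R\,\Sh_{-\T\bv}\mathfrak{T},
\]
on the maximal domains: $u$ belongs to the domain when the entire function to which $\mathfrak{T}^*$ is applied lies in $H_\Phi$.

The two planes required above always exist, by a standard inertia argument. Strict positivity excludes eigenvalues of $\K$ of modulus one, so $\C^{2n} = \Lambda^+\oplus\Lambda^-$, where $\Lambda^\pm$ is the sum of the generalized eigenspaces of $\K$ with $|\lambda|^{\pm1}>1$. These spaces are invariant under $H_q$, which commutes with $\K$. On $\Lambda^\pm$ we have $\K^m\to0$ as $m\to\mp\infty$. Since $\K^m$ preserves $\sigma$, both spaces are isotropic, and being complementary they are Lagrangian. For $0\neq\bz\in\Lambda^\pm$, the sequence $(h(\K^m\bz))_{m\in\mathbb{Z}}$ is strictly increasing and tends to $0$ as $m\to\mp\infty$. Hence $\pm h(\bz)>0$.

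\subsection{Proof of Proposition \ref{prop_rule}}

Both operators are closed, because convergence in $H_\Phi$ implies pointwise convergence. For Gaussian $u$, entire $f$, and $\bw\in\C^{2n}$,
\begin{equation}\label{eq_cov}
	\mathfrak{T}\Sh_\bw u = \Sh_{\T\bw}\mathfrak{T}u, \qquad R\,\Sh_\bw f = \Sh_{\tilde{\K}\bw}Rf.
\end{equation}
The first identity follows for real $\bw$ from the change of variables $y\mapsto y+w_x$, and then for all $\bw$ by analyticity. The second is a substitution.

As $\Phi$ is positive definite, $1\in H_\Phi$. The function
\[
	\mathfrak{T}^*1(y) = \overline{c_\varphi}\int_{\C^n}\ee^{-\ii\overline{\varphi(x,y)}-2\Phi(x)}\,\dd\Re x\,\dd\Im x
\]
is a convergent Gaussian integral, so it is a multiple of $\ee^{\frac{\ii}{2}Gy\cdot y}$ for some symmetric $G$. It is a nonzero element of $L^2$, so $\Im G>0$. If $\bw$ lies in the graph of $G$, then \eqref{eq_rules} and \eqref{eq_cov} give $\Sh_{\T\bw}1 = 1$. Thus $\T$ maps that graph onto $\{\xi = 0\}$. Consequently $Z = \T^{-1}\binom{1}{0}$ is a frame, and $\mathfrak{T}\gamma_Z$ is constant. Since $\K Z = Z\ee^{\ii M}$, we may take $\gamma_{\K Z} = \ee^{-\frac{\ii}{2}\tr M}\gamma_Z$, and then $R\,\mathfrak{T}\gamma_Z = \mathfrak{T}\gamma_{\K Z}$. By \eqref{eq_cov},
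\[
	R\,\mathfrak{T}\Sh_\bw\gamma_Z = \Sh_{\tilde{\K}\T\bw}\mathfrak{T}\gamma_{\K Z} = \mathfrak{T}\Sh_{\K\bw}\gamma_{\K Z} \in H_\Phi.
\]
This is the assertion for $\ee^{-\ii Q}$. The assertion for $\ee^{-\ii P}$ follows from it by the first identity in \eqref{eq_cov}. \qed

\section{Application to the shifted harmonic oscillator}\label{sec_app}

Let $n=1$, $q = \frac12(t_1+\ii t_2)(x^2+\xi^2)$ with $t_2<0$, and $\bv = (\ii b,0)$, so that $P = (t_1+\ii t_2)L_b$. With $H(x,\xi) = (\xi,-x)$, we have $H^2=-1$ and
\[
	\K = \ee^{t_1H}(\cosh t_2+\ii H\sinh t_2).
\]
This map multiplies the $h$-orthogonal vectors $(1,\pm\ii)$, for which $h = \pm2$, by $\ee^{\pm(\ii t_1-t_2)}$. It is therefore strictly positive, and $\mu_1 = \ee^{2t_2}$. Passing from $\K$ to $\K'$ changes the sign of $t_1$, so
\[
	(\Im\K)^{-1}(1-\Re\K) = \frac{\cosh t_2-\ee^{-t_1H}}{\sinh t_2}H, \qquad A = 2\,\frac{\cosh t_2-\cos t_1}{\sinh t_2}H.
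\]
Since $\sigma(\Im\bv,H\Im\bv) = b^2$, formulas \eqref{eq_SVD} and \eqref{eq_shifted} give \eqref{eq_example}. For $k=0$ this agrees with \cite[Eq.~(1.1)]{V}, where the oscillator is normalized to have lowest eigenvalue zero.

\end{document}
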